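\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amssymb,latexsym,theorem}
\usepackage[margin=2.4cm]{geometry}

\newcommand{\NN}{\mathbb{N}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\MM}{\mathbb{M}}
\newcommand{\EE}{\operatorname{\mathbb{E}}}
\newcommand{\PP}{\operatorname{\mathbb{P}}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\bQ}{\mathbf{Q}}
\newcommand{\bS}{\mathbf{S}}
\newcommand{\ba}{{\boldsymbol{a}}}
\newcommand{\Bf}{{\boldsymbol{f}}}
\newcommand{\bx}{{\boldsymbol{x}}}
\newcommand{\bzero}{{\boldsymbol{0}}}
\newcommand{\cD}{{\mathcal D}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\cF}{{\mathcal F}}
\newcommand{\cG}{{\mathcal G}}
\newcommand{\cP}{{\mathcal P}}
\newcommand{\cV}{{\mathcal V}}
\newcommand{\cX}{{\mathcal X}}
\newcommand{\oA}{\overline{A}}
\newcommand{\ov}{\overline{v}}
\newcommand{\tN}{\widetilde{N}}
\newcommand{\hW}{\widehat{W}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\ee}{\mathrm{e}}
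\newcommand{\bone}{\mathbf{1}}
\newcommand{\tip}{\operatorname{top}}
\newcommand{\osc}{\operatorname{osc}}
\newcommand{\dist}{\operatorname{dist}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\proofbegin}{\noindent\textbf{Proof.} \ }
\newcommand{\proofend}{\hfill\mbox{$\Box$}\medskip}

\numberwithin{equation}{section}
\theoremstyle{change} \theorembodyfont{\em}
\newtheorem{Lem}{Lemma.}[section]
\newtheorem{Thm}[Lem]{Theorem.}
\newtheorem{Def}[Lem]{Definition.}
\theorembodyfont{\rm}
\newtheorem{Rem}[Lem]{Remark.}

\begin{document}

\begin{center}
 {\bfseries\Large L\'evy snakes for superprocesses with spatially dependent \\[2mm]
  and non-local branching}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
A superprocess with a bounded measurable, spatially dependent and non-local branching mechanism, of infinite variation along the spatial motion, is represented as the occupation measure of a L\'evy snake, provided its total occupation is finite. The exploration process of the snake is characterized as the weak solution, unique in law, of a measure-valued stochastic differential equation with jumps under a last-in-first-out constraint. Infinite variation is also necessary for solvability, and the height process is continuous for all initial measures if and only if an extinction condition of Grey's type holds.
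\end{abstract}

\section{Introduction}
\label{section_intro}

A Dawson--Watanabe superprocess describes a large population whose members move in a space $E$ according to a Markov process $\xi$ and reproduce according to a branching mechanism $\phi$. In the general theory, see Dynkin \cite{Dyn} and Li \cite{Li}, the mechanism may depend on the position of the parent, and it may be non-local, meaning that children can be born away from the parent. The superprocess records where the individuals are, but not how they are related. For quadratic branching at a constant rate, Le Gall \cite{LG} recovered the genealogy by means of the Brownian snake, a path-valued Markov process which visits the individuals in depth-first order. Le Gall and Le Jan \cite{LGLJ1,LGLJ2} extended this to local and spatially constant mechanisms. From a spectrally positive L\'evy process they derived a measure-valued exploration process and a height process, and they obtained the L\'evy snake by running $\xi$ along the tree coded by the height process. This theory was developed further by Duquesne and Le Gall \cite{DLG}, and the resolvent and the generator of the exploration process were computed by Abraham and Delmas \cite{AD}.

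In these constructions the tree comes first and the motion is added afterwards. This is no longer possible when $\phi$ depends on the position, and only special cases have been treated. For {\sl quadratic} branching with variable coefficients, Dhersin and Serlet \cite{DS} modified the lifetime process of the Brownian snake, and Delmas and H\'enard \cite{DH} reduced the problem to constant coefficients by an $h$-transform and a Girsanov transform, under smoothness assumptions. Certain other mechanisms can be reached from the Brownian snake by subordination, see Bertoin, Le Gall and Le Jan \cite{BLL} and, for a model with dormancy, Buckland and Jacobi \cite{BJ}. For finitely many types, Angtuncio Hern\'andez and Clancy \cite{AC} built continuum trees by gluing single-type L\'evy trees. Li, Pardoux and Wakolbinger \cite{LPW} studied a stochastic equation for the height process of a non-spatial population with interaction in the drift. Kurtz and Rodrigues \cite{KR} gave a genealogy of a different kind for inhomogeneous branching, based on particles with levels. To our knowledge, the problem of constructing an exploration process and a snake for a general mechanism has remained open, even for super-Brownian motion with the local mechanism $\lambda^{\alpha(x)}$.

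This paper solves the problem for the class of mechanisms of Li \cite[Chapter 2]{Li}, with no continuity assumption on the coefficients. We describe the results in the order in which they are proved.

Section \ref{section_super} contains the facts on superprocesses that we use, and our two conditions. Condition \eqref{finite_mass} says that the total occupation is finite. It replaces the usual assumption of (sub)criticality, and it is no restriction on a bounded time interval. Condition \eqref{infinite_variation} says that the branching has infinite variation along the paths of $\xi$.

In Section \ref{section_resolvent} a finite measure on $\RR_+\times E$ is viewed as a stack of individuals waiting to be explored, sorted by height. We define kernels $U_\lambda$ on the space of stacks in terms of one ancestral line with its siblings to the left and to the right, and we prove by direct computation that they satisfy the resolvent equation, see Lemma \ref{resolvent_equation}.

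In Section \ref{section_weak} we introduce the stochastic differential equation (SDE) \eqref{SDE}. It is the semimartingale equation of the superprocess, except that only one individual $Z_t$ moves and branches at time $t$. The process $Z$ is one of the unknowns, and the only constraint is that mass is removed in last-in-first-out order. Theorem \ref{existence} gives a weak solution. It is constructed from its values at the points of a nested family of Poisson processes.

In Section \ref{section_unique} we show that every weak solution has the resolvent $U_\lambda$. The main step is an It\^o formula for certain line integrals along the stack. It follows that solutions are unique in law and strong Markov, that $Z_t$ has to be the top of the stack, and that \eqref{infinite_variation} is necessary and sufficient for solvability, see Theorem \ref{main}.

In Section \ref{section_snake} we read the height process $H$ and the snake $W$ off the solution. We prove the Ray--Knight theorem identifying the occupation measure with the superprocess (Theorem \ref{Ray_Knight}) and the snake property (Theorem \ref{snake}). By Theorem \ref{continuity}, the process $H$ is continuous for every initial measure if and only if, from every initial measure, the superprocess can die out by any given positive time.

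Section \ref{section_special} treats constant mechanisms, stable branching of variable index, multi-type continuous state branching processes, and the removal of \eqref{finite_mass}. Three deterministic lemmas on stacks are collected in Appendix \ref{section_appendix}.

We close by naming the ideas taken from earlier work. The two-sided ancestral line and the form of $U_\lambda$ generalize formulas of Duquesne and Le Gall \cite[Section 3.1]{DLG} and of Abraham and Delmas \cite{AD}. They derive these formulas from an underlying L\'evy process, whereas here there is no such process and we argue in the opposite direction. Building a continuum tree from consistent samples goes back to Aldous \cite{Ald}, see also Duquesne and Winkel \cite{DW}. The passage from a generator to an SDE with a Poisson random measure follows Dawson and Li \cite{DL} and Barczy, Li and Pap \cite{BLP}. Deducing the Markov property from the resolvent is classical, see Ethier and Kurtz \cite[Section 4.4]{EK}. Lemma \ref{loop} rests on the cancellation of line integrals along tree-like paths, cf.\ Hambly and Lyons \cite{HL}.

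\section{Superprocesses}
\label{section_super}

We write $\RR_+:=[0,\infty)$ and $\RR_{++}:=(0,\infty)$. For a Polish space $T$, let $B(T)$ be the space of bounded Borel functions with the supremum norm $\|\cdot\|$, and let $B(T)^+$ consist of the non-negative ones. The space $M(T)$ of finite Borel measures carries the weak topology, and $M(T)^\circ:=M(T)\setminus\{0\}$. For $\nu\in M(T)$ we put $\nu(f):=\int f\,\dd\nu$ and $|\nu|:=\nu(1)$, and $\nu_x$ is the restriction of $\nu$ to $T\setminus\{x\}$. A kernel $\gamma$ acts on functions by $\gamma f(x):=\int f(y)\,\gamma(x,\dd y)$. The letter $C$ stands for finite constants which may change from line to line.

\begin{Def}\label{Def_admissible}
We call $(E,\xi,b,c,\eta,\Pi)$ a set of admissible parameters if
\begin{enumerate}
 \item[\textup{(i)}] $E$ is a Polish space, and $\xi$ is a conservative Borel right process in $E$ with c\`adl\`ag paths and laws $\bP_x$, $x\in E$,
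 \item[\textup{(ii)}] $b\in B(E)$, $c\in B(E)^+$, and $\eta$ is a bounded kernel on $E$,
 \item[\textup{(iii)}] $\Pi$ is a $\sigma$-finite kernel from $E$ to $M(E)^\circ$ with
 \[
  \sup_{x\in E}\int\bigl(|\nu|\land|\nu|^2+|\nu_x|\bigr)\,\Pi(x,\dd\nu)<\infty .
 \]
\end{enumerate}
\end{Def}

Such a set is fixed throughout. The kernel $\gamma(x,\cdot):=\eta(x,\cdot)+\int\nu_x\,\Pi(x,\dd\nu)$ is bounded, and the branching mechanism is
\begin{equation}\label{phi}
 \phi(f)(x):=b(x)f(x)-\gamma f(x)+c(x)f(x)^2+\int\bigl(\ee^{-\nu(f)}-1+\nu(f)\bigr)\,\Pi(x,\dd\nu),\qquad f\in B(E)^+ .
\end{equation}
The next theorem is taken from Li \cite{Li}, see Chapter 2 there for the transition semigroup and Chapter 5 for right continuity and weighted occupation times.

\begin{Thm}\label{super_exists}
There is a right continuous Markov process $(X_t)_{t\in\RR_+}$ in $M(E)$, with laws $\bQ_\mu$, $\mu\in M(E)$, and with $0$ as a trap, such that $\bQ_\mu[\ee^{-X_t(f)}]=\ee^{-\mu(V_tf)}$ for $f\in B(E)^+$, where $V_tf$ is the unique locally bounded non-negative solution of
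\[
 V_tf(x)=\bP_x\Bigl[f(\xi_t)-\int_0^t\phi(V_{t-s}f)(\xi_s)\,\dd s\Bigr].
\]
Moreover, for $g\in B(\RR_+\times E)^+$ and $0\leq h\leq T$,
\[
 \bQ_\mu\Bigl[\exp\Bigl\{-\int_0^{T-h}X_t(g(h+t,\cdot))\,\dd t\Bigr\}\Bigr]=\ee^{-\mu(v^T(h,\cdot))},
\]
where $v^T$ is the unique bounded non-negative solution on $[0,T]\times E$ of
\begin{equation}\label{occupation_equation}
 v^T(h,x)=\bP_x\Bigl[\int_0^{T-h}\bigl(g(h+t,\xi_t)-\phi(v^T(h+t,\cdot))(\xi_t)\bigr)\,\dd t\Bigr].
\end{equation}
\end{Thm}

The process $X$ is the $(\xi,\phi)$-superprocess. From here to the end of Section \ref{section_snake} we assume the {\sl finite mass condition}
\begin{equation}\label{finite_mass}
 \bQ_\mu\Bigl(\int_0^\infty|X_t|\,\dd t<\infty\Bigr)=1\qquad\text{for all }\mu\in M(E).
\end{equation}
The integral in \eqref{finite_mass} will be the time needed to explore the whole population. Our second condition is assumed only where this is stated. Put $\iota(x):=\infty$ if $c(x)>0$, and $\iota(x):=\int\nu(\{x\})\,\Pi(x,\dd\nu)\in[0,\infty]$ otherwise. The {\sl infinite variation condition} is
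\begin{equation}\label{infinite_variation}
 \bP_x\Bigl(\int_0^t\iota(\xi_s)\,\dd s=\infty\Bigr)=1\qquad\text{for all }x\in E,\ t\in\RR_{++}.
\end{equation}
It holds, in particular, if $\iota\equiv\infty$.

Let $S:=\RR_+\times E$. The first coordinate of a point $z=(h,x)\in S$ is called its height. We lift the parameters to $S$ without changing their names. Thus $b(z):=b(x)$, and likewise for $c$ and $\iota$; further $\eta(z,\cdot):=\delta_h\otimes\eta(x,\cdot)$, and likewise for $\gamma$; and $\Pi(z,\cdot)$ is the image of $\Pi(x,\cdot)$ under $\nu\mapsto\delta_h\otimes\nu$. Then \eqref{phi} defines $\phi(f)$ for $f\in B(S)^+$.

Put $P_tf(h,x):=\bP_x[f(h+t,\xi_t)]$. Let $D$ be the set of those $f\in B(S)$ for which there is a function $Af\in B(S)$ with
\[
 P_tf=f+\int_0^tP_sAf\,\dd s,\qquad t\in\RR_+ ,
\]
and let $D^+:=D\cap B(S)^+$. The function $Af$ need not be unique. Statements containing it are meant for every choice, unless a choice is specified, and we always take $A1=0$. We abbreviate
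\[
 \oA f:=Af+\gamma f-bf .
\]
If $g\in B(S)^+$ is continuous, then the functions $n\int_0^\infty\ee^{-nt}P_tg\,\dd t$ belong to $D^+$ and converge boundedly to $g$. Hence $D^+$ contains a sequence $f_1=1,f_2,f_3,\ldots$ which separates the points of $M(S)$. As $M(S)$ is Polish, the Borel maps $\rho\mapsto\rho(f_i)$, $i\in\NN$, generate its Borel $\sigma$-algebra.

\begin{Lem}\label{Vg}
For $g\in B(S)^+$, let $\cV g:=\lim_{T\to\infty}v^T$. Then $\cV g\in D^+$, one may take $A\cV g=\phi(\cV g)-g$, and
\begin{equation}\label{Laplace_occupation}
 \bQ_\mu\Bigl[\exp\Bigl\{-\int_0^\infty X_t(g(h+t,\cdot))\,\dd t\Bigr\}\Bigr]=\ee^{-\mu(\cV g(h,\cdot))}.
\end{equation}
The functions $u_\lambda:=\cV\lambda$, $\lambda\in\RR_{++}$, decrease to $0$ as $\lambda\downarrow0$.
\end{Lem}

\proofbegin
Since $v^T$ increases with $T$, we get \eqref{Laplace_occupation} by monotone convergence. The function $u_\lambda$ does not depend on the height. By \eqref{finite_mass}, it is integrable with respect to every finite measure, hence bounded, and it decreases to $0$ as $\lambda\downarrow0$. Thus $\cV g\leq u_{\|g\|+1}$ is bounded. By \eqref{occupation_equation}, we have $v^T=P_tv^T+\int_0^tP_s(g-\phi(v^T))\,\dd s$ at heights $h\leq T-t$, and we let $T\to\infty$ using dominated convergence.
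\proofend

This choice of $A\cV g$ is used from now on. In particular, $\phi(u_\lambda)-Au_\lambda=\lambda$.

\section{A resolvent on the space of stacks}
\label{section_resolvent}

Let $\rho\in M(S)$, and disintegrate it as $\rho(\dd h,\dd x)=\overline\rho(\dd h)\,p_h(\dd x)$ with probability measures $p_h$. For $y\in(0,|\rho|)$ put
\[
 h_\rho(y):=\inf\{a\in\RR_+:\overline\rho([0,a])\geq y\},\qquad \rho^y:=\delta_{h_\rho(y)}\otimes p_{h_\rho(y)},
\]
and for $y\in[0,|\rho|]$ put
\[
 \rho^{\leq y}:=\int_0^y\rho^{v}\,\dd v,\qquad\rho^{>y}:=\rho-\rho^{\leq y}.
\]
We call $\rho^{\leq y}$ an {\sl initial part} of $\rho$. It consists of the lowest $y$ units of mass of $\rho$, the mass at height $h_\rho(y)$ being divided proportionally, and it is a Borel function of $(\rho,y)$. The probability measures $\rho^y$ are determined for almost every $y$ and will only occur in integrals with respect to $\dd y$. An initial part of an initial part of $\rho$ is an initial part of $\rho$. If $\pi$ is carried by heights $\leq a$ and $R$ by heights $>a$, then
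\begin{equation}\label{concatenation}
 (\pi+R)^{\leq|\pi|+y}=\pi+R^{\leq y},\qquad y\in[0,|R|].
\end{equation}
Let $\ell(\rho,\rho')$ be the mass of the largest common initial part of $\rho$ and $\rho'$, and put
\[
 \dist(\rho,\rho'):=|\rho|+|\rho'|-2\ell(\rho,\rho').
\]
By Lemma \ref{complete}, this is a complete metric which dominates the total variation distance. Measurability on $M(S)$ always refers to the weak topology.

Let $H(\rho)\in[0,\infty]$ be the supremum of the support of $\overline\rho$, with $H(0):=0$. Note that $H(\rho^{\leq y})=h_\rho(y)$ for $y\in(0,|\rho|)$. For $a\in\RR_{++}$ we write $W(\rho,a)=x$ if the measures $\rho((a-\varepsilon,a)\times\cdot)$, $\varepsilon\in(0,a)$, are non-zero and, after normalization, converge weakly to $\delta_x$ as $\varepsilon\downarrow0$. Finally, let
\[
 \tip(\rho):=\bigl(H(\rho),W(\rho,H(\rho))\bigr)\in S
\]
whenever the right hand side is defined, and let $\tip(\rho)$ be a fixed point of $S$ otherwise. This is a Borel map, since the limit may be taken along rational $\varepsilon$.

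Next we construct an ancestral line $(\zeta_t)_{t\in\RR_+}$ in $S$, started from $z$, together with a countable set of marks $(s,\nu,r)\in\RR_{++}\times M(S)^\circ\times[0,1]$. Fix $q>\|\gamma1\|$ and a Poisson clock of rate $q$. Between the rings of the clock, $\zeta$ moves with the semigroup $(P_t)_{t\in\RR_+}$. If the clock rings at time $s$ and $\zeta_{s-}=z'$, then a pair $(\nu,z'')$ is drawn from the probability measure
\[
 \frac1q\Bigl\{\Pi(z',\dd\nu)\,\nu_{z'}(\dd z'')+\delta_0(\dd\nu)\bigl[\eta(z',\dd z'')+(q-\gamma1(z'))\,\delta_{z'}(\dd z'')\bigr]\Bigr\},
\]
and $\zeta$ restarts from $z''$. If $\nu\ne0$, we record the mark $(s,\nu,r)$ with an independent uniform $r$. Given all this, we add the marks of a Poisson random measure with intensity $\dd s\,\nu(\{\zeta_s\})\,\Pi(\zeta_s,\dd\nu)\,\dd r$. We denote probability and expectation for this construction by $\bS_z$. Put
\[
 R_t:=\int_0^tc(\zeta_s)\,\delta_{\zeta_s}\,\dd s+\sum_{s\leq t}r\nu,\qquad
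 L_t:=\int_0^tc(\zeta_s)\,\delta_{\zeta_s}\,\dd s+\sum_{s\leq t}(1-r)\nu,
\]
where the sums run over the marks $(s,\nu,r)$. By Definition \ref{Def_admissible}\,(iii), these are finite measures. They are carried by heights strictly above that of $z$, and they represent the siblings to the right and to the left of the line. With $\kappa_t:=\exp\{\int_0^t(\gamma1-b)(\zeta_s)\,\dd s\}$, define the $\sigma$-finite measure $\MM_z$ by
\[
 \MM_z[F(L,R,\zeta)]:=\int_0^\infty\bS_z[\kappa_tF(L_t,R_t,\zeta_t)]\,\dd t .
\]

For non-negative Borel functions $F$ we have the following two splitting formulas, in which primes refer to the inner integral:
\begin{equation}\label{split_1}
 \int_0^\infty\bS_z\Bigl[\kappa_t\int_0^tF(L_s,R_s,\zeta_s,L_t-L_s,R_t-R_s)\,\dd s\Bigr]\dd t=\MM_z\bigl[\MM'_\zeta[F(L,R,\zeta,L',R')]\bigr],
\end{equation}
\begin{equation}\label{split_2}
 \begin{aligned}
 &\int_0^\infty\bS_z\Bigl[\kappa_t\sum_{s\leq t}F(L_{s-},R_{s-},\nu,r,L_t-L_s,R_t-R_s)\Bigr]\dd t\\
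 &\qquad=\MM_z\Bigl[\int\Pi(\zeta,\dd\nu)\int_0^1\dd r\int\nu(\dd z')\,\MM'_{z'}[F(L,R,\nu,r,L',R')]\Bigr].
 \end{aligned}
\end{equation}
Indeed, \eqref{split_1} is the Markov property at time $s$. For \eqref{split_2}, one combines it with the Mecke formula for the clock and for the added marks. The former contributes $\nu_\zeta(\dd z')$ and the latter contribute $\nu(\{\zeta\})\,\delta_\zeta(\dd z')$, and these add up to $\nu(\dd z')$.

For $f,u\in B(S)^+$, put $j(\nu):=\int_0^1\ee^{-r\nu(f)-(1-r)\nu(u)}\,\dd r$ and
\begin{equation}\label{J}
 J_{f,u}w:=\bigl(b+c(f+u)\bigr)w-\gamma w+\int\nu(w)(1-j(\nu))\,\Pi(\cdot,\dd\nu),\qquad w\in B(S).
\end{equation}
This is a bounded signed kernel. Since $\nu(u-f)j(\nu)=\ee^{-\nu(f)}-\ee^{-\nu(u)}$, we have
\begin{equation}\label{J_difference}
 J_{f,u}(u-f)=\phi(u)-\phi(f).
\end{equation}

\begin{Lem}\label{Feynman_Kac}
Let $\lambda\in\RR_{++}$, $f\in D^+$ and $z\in S$.
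\begin{enumerate}
 \item[\textup{(i)}] We have $\lambda\MM_z[\ee^{-L(u_\lambda)}]=u_\lambda(z)$ and, more generally,
 \begin{equation}\label{key_identity}
  \MM_z\bigl[\ee^{-L(u_\lambda)-R(f)}(\lambda+Af-\phi(f))(\zeta)\bigr]=u_\lambda(z)-f(z).
 \end{equation}
 \item[\textup{(ii)}] For $k\in B(S)$, the function $w(z):=\MM_z[\ee^{-L(u_\lambda)-R(f)}k(\zeta)]$ belongs to $D$, and one may take $Aw=J_{f,u_\lambda}w-k$.
 \item[\textup{(iii)}] There is an $\varepsilon_0>0$ such that $u_\lambda\geq\varepsilon_0\sqrt\lambda$ for all $\lambda\geq1$.
\end{enumerate}
\end{Lem}

\proofbegin
Let first $f,u\in B(S)^+$ be arbitrary, write $J:=J_{f,u}$, and consider the semigroup of positive kernels
\[
 P^J_tw(z):=\bS_z\bigl[\kappa_t\,\ee^{-L_t(u)-R_t(f)}w(\zeta_t)\bigr].
\]
After the added marks are integrated out, the path carries the weight $\exp\{-\int_0^tp(\zeta_s)\,\dd s\}$, and each ring of the clock acts by the kernel $q^{-1}I$, where
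\begin{align*}
 p(z)&:=\bigl(b-\gamma1+c(f+u)\bigr)(z)+\int\nu(\{z\})(1-j(\nu))\,\Pi(z,\dd\nu),\\
 Iw(z)&:=\int\nu_z(w)j(\nu)\,\Pi(z,\dd\nu)+\eta w(z)+(q-\gamma1(z))w(z).
\end{align*}
We have $(p+q)w-Iw=Jw$. Expanding in the number of rings and in powers of $p+q$, we see that $P^J_t$ is the sum of the Dyson series for the perturbation of $P_t$ by $-J$. Hence
\[
 P^J_t=P_t-\int_0^tP^J_sJP_{t-s}\,\dd s=P_t-\int_0^tP_sJP^J_{t-s}\,\dd s .
\]
By Fubini's theorem, these two equations give the two implications in the following equivalence, for $w,w'\in B(S)$:
\begin{equation}\label{perturbation}
 P_tw=w+\int_0^tP_sw'\,\dd s\ \text{ for all }t\quad\Longleftrightarrow\quad P^J_tw=w+\int_0^tP^J_s(w'-Jw)\,\dd s\ \text{ for all }t.
\end{equation}

Now take $u=u_\lambda$ and $f\in D^+$. By Lemma \ref{Vg}, \eqref{J_difference} and \eqref{perturbation},
\begin{equation}\label{finite_horizon}
 u-f=P^J_t(u-f)+\int_0^tP^J_s(\lambda+Af-\phi(f))\,\dd s .
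\end{equation}
For $f=0$ this gives $\int_0^\infty P^J_s1\,\dd s\leq u/\lambda$. The same bound then holds for every $f$, since $P_s^J1$ decreases in $f$. In particular, $P^J_t1(z)\to0$ along a sequence $t\to\infty$, and (i) follows from \eqref{finite_horizon}. The function $w=\int_0^\infty P^J_sk\,\dd s$ is bounded and satisfies $P^J_tw=w-\int_0^tP^J_sk\,\dd s$, so (ii) follows from \eqref{perturbation}. For constants $\theta\in\RR_+$ we have $\phi(\theta)\leq C(\theta+\theta^2)$. Hence $\phi(\varepsilon_0\sqrt\lambda)\leq\lambda$ for all $\lambda\geq1$ if $\varepsilon_0$ is small, and \eqref{key_identity} with $f=\varepsilon_0\sqrt\lambda$ gives (iii).
\proofend

\begin{Lem}\label{spine_top}
Assume \eqref{infinite_variation}, and let $z=(h,x)$. Then, $\bS_z$-almost surely, for all $0<s\leq t$, the point $W(R_t,h+s)$ is defined and $(h+s,W(R_t,h+s))=\zeta_{s-}$. Consequently, if $\pi\in M(S)$ and $H(\pi)\leq h$, then $\tip(\pi+R)=\zeta$ holds $\MM_z$-almost everywhere.
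\end{Lem}

\proofbegin
By \eqref{infinite_variation} and the Markov property at rational times, the integral of $\iota(\zeta)$ is almost surely infinite over every non-empty open interval. In each such interval, either $c(\zeta)>0$ on a set of positive measure, or there are infinitely many marks. So $R_t$ charges every open interval of heights in $(h,h+t)$.

For $\varepsilon>0$, the marks with $|\nu_{\zeta_{s-}}|>\varepsilon|\nu|$ occur at a rate not exceeding
\[
 \sup_{z'}\int|\nu|\,\bone_{\{|\nu_{z'}|>\varepsilon|\nu|\}}\,\Pi(z',\dd\nu)\leq\|\gamma1\|/\varepsilon ,
\]
so they do not accumulate. Hence, in every sufficiently short interval $(s-\delta,s)$, at least the fraction $1-\varepsilon$ of the mass added to $R$ lies on the path of $\zeta$. As $\zeta$ has a left limit at $s$, the first claim follows. The second one holds because $\zeta_{t-}=\zeta_t$ for almost every $t$.
\proofend

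For $F\in B(M(S)\times S)$ and $\lambda\in\RR_{++}$, put $F_\lambda(\pi,z):=\MM_z[\ee^{-L(u_\lambda)}F(\pi+R,\zeta)]$ and
\begin{equation}\label{U_circ}
 U^\circ_\lambda F(\rho):=\int_0^{|\rho|}\ee^{-\rho^{>y}(u_\lambda)}\int_SF_\lambda(\rho^{\leq y},z)\,\rho^y(\dd z)\,\dd y .
\end{equation}
For $F\in B(M(S))$, regarded as a function not depending on its second argument, put
\[
 U_\lambda F(\rho):=U^\circ_\lambda F(\rho)+\lambda^{-1}\ee^{-\rho(u_\lambda)}F(0),\qquad K_\lambda:=\lambda U_\lambda .
\]
By Lemma \ref{Feynman_Kac}\,(i), $\lambda U_\lambda^\circ1(\rho)=1-\ee^{-\rho(u_\lambda)}$, so $K_\lambda$ is a probability kernel. In one step of $K_\lambda$ the stack is erased from above down to a random level $y$, and, unless it has become empty, the right siblings of a new ancestral line are put on it.

Both $G(y)=U_\lambda^\circ F(\rho^{\leq y})$ and $G(y)=U_\lambda F(\rho^{\leq y})$ are absolutely continuous in $y$, with
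\begin{equation}\label{ODE}
 G'(y)=-\rho^y(u_\lambda)G(y)+\int_SF_\lambda(\rho^{\leq y},z)\,\rho^y(\dd z).
\end{equation}
Thus $|G'|\leq2\|u_\lambda\|\|F\|/\lambda$. So $U_\lambda^\circ F$ and $U_\lambda F$ are Lipschitz continuous with respect to $\dist$ for {\sl every} bounded Borel $F$. This is why no continuity of the parameters is needed.

\begin{Lem}\label{resolvent_equation}
For $0<\lambda<\lambda'$ we have $U_\lambda=U_{\lambda'}+(\lambda'-\lambda)U_{\lambda'}U_\lambda$.
\end{Lem}

\proofbegin
The identity holds on constants, so let $F\in B(M(S))^+$ with $F(0)=0$. Write $u:=u_\lambda$ and $u':=u_{\lambda'}\geq u$. By \eqref{key_identity},
\begin{equation}\label{two_sided}
 (\lambda'-\lambda)\MM_z\bigl[\ee^{-L(u')-R(u)}\bigr]=(u'-u)(z).
\end{equation}
Fix $z=(h,x)$ and $\pi$ with $H(\pi)\leq h$. By \eqref{concatenation},
\[
 U_\lambda F(\pi+R)=\ee^{-R(u)}U_\lambda F(\pi)+\Lambda(R),\qquad
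 \Lambda(R):=\int_0^{|R|}\ee^{-R^{>y}(u)}\int_SF_\lambda(\pi+R^{\leq y},z')\,R^y(\dd z')\,\dd y .
\]
We claim that
\begin{equation}\label{exchange}
 (\lambda'-\lambda)\MM_z\bigl[\ee^{-L(u')}\Lambda(R)\bigr]=\MM_z\bigl[\ee^{-L(u')}\Theta(\pi+R,\zeta)\bigr]=F_\lambda(\pi,z)-F_{\lambda'}(\pi,z),
\end{equation}
where
\begin{align*}
 \Theta(\rho,z')&:=c(z')(u'-u)(z')F_\lambda(\rho,z')\\
 &\quad+\int\Pi(z',\dd\nu)\int_0^1\bigl(\ee^{-(1-p)\nu(u)}-\ee^{-(1-p)\nu(u')}\bigr)\int_SF_\lambda(\rho+p\nu,z'')\,\nu(\dd z'')\,\dd p .
\end{align*}

To prove the first equality, we separate the continuous part of $R_t$ from its marks:
\begin{align*}
 \Lambda(R_t)&=\int_0^t\ee^{-(R_t-R_s)(u)}c(\zeta_s)F_\lambda(\pi+R_s,\zeta_s)\,\dd s\\
 &\quad+\sum_{s\leq t}\ee^{-(R_t-R_s)(u)}\int_0^r\ee^{-(r-p)\nu(u)}\int_SF_\lambda(\pi+R_{s-}+p\nu,z'')\,\nu(\dd z'')\,\dd p .
\end{align*}
Now apply \eqref{split_1} and \eqref{split_2}. By \eqref{two_sided}, the part of the line after time $s$, together with the factor $\lambda'-\lambda$, contributes $(u'-u)(\zeta)$ to the first term and $\nu(u'-u)$ to the second. It remains to integrate over $r$, using
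\[
 \nu(u'-u)\int_p^1\ee^{-(1-r)\nu(u')-(r-p)\nu(u)}\,\dd r=\ee^{-(1-p)\nu(u)}-\ee^{-(1-p)\nu(u')}.
\]
For the second equality in \eqref{exchange}, we add up the decrements of the function $s\mapsto\ee^{-L_s(u')-(L_t-L_s)(u)}$ on $[0,t]$:
\begin{align*}
 \ee^{-L_t(u)}-\ee^{-L_t(u')}&=\int_0^t\ee^{-L_s(u')}c(\zeta_s)(u'-u)(\zeta_s)\,\ee^{-(L_t-L_s)(u)}\,\dd s\\
 &\quad+\sum_{s\leq t}\ee^{-L_{s-}(u')}\bigl(\ee^{-(1-r)\nu(u)}-\ee^{-(1-r)\nu(u')}\bigr)\ee^{-(L_t-L_s)(u)} .
\end{align*}
We multiply by $\kappa_tF(\pi+R_t)$ and use \eqref{split_1} and \eqref{split_2} again. This time the part of the line after time $s$ contributes the factors $F_\lambda$ in $\Theta$. This proves \eqref{exchange}.

By \eqref{two_sided} and \eqref{exchange},
\[
 (\lambda'-\lambda)\MM_z\bigl[\ee^{-L(u')}U_\lambda F(\pi+R)\bigr]=(u'-u)(z)U_\lambda F(\pi)+F_\lambda(\pi,z)-F_{\lambda'}(\pi,z).
\]
Take $\pi=\rho^{\leq y}$ and integrate with respect to $\ee^{-\rho^{>y}(u')}\rho^y(\dd z)\,\dd y$. With $G(y):=U_\lambda F(\rho^{\leq y})$, we get from \eqref{ODE} and $G(0)=0$ that
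\[
 (\lambda'-\lambda)U_{\lambda'}U_\lambda F(\rho)+U_{\lambda'}F(\rho)=\int_0^{|\rho|}\ee^{-\rho^{>y}(u')}\bigl(\rho^y(u')G(y)+G'(y)\bigr)\,\dd y=G(|\rho|)=U_\lambda F(\rho).
\]
\proofend

For $f\in D^+$, put
\[
 \cE_f(\rho):=\ee^{-\rho(f)},\qquad\cG_f(\rho):=\bone_{\{\rho\ne0\}}\,\ee^{-\rho(f)}\,(\phi(f)-Af)(\tip(\rho)).
\]

\begin{Lem}\label{one_step}
Assume \eqref{infinite_variation}. Then $U_\lambda(\lambda\cE_f-\cG_f)=\cE_f$ for all $f\in D^+$ and $\lambda\in\RR_{++}$. Further, let $\lambda\geq1$, and let $\rho'$ have the distribution $K_\lambda(\rho,\cdot)$. With $C_0:=\|\gamma1-b\|$, we have
\begin{equation}\label{step_estimates}
 \EE|\rho'|\leq|\rho|+\frac{C_0}{\lambda},\quad
 \PP\bigl(|\rho|-\ell(\rho,\rho')>\varepsilon\bigr)\leq\ee^{-\varepsilon\varepsilon_0\sqrt\lambda},\quad
 \EE\dist(\rho,\rho')\leq\frac{C_0}{\lambda}+\frac{2}{\varepsilon_0\sqrt\lambda}.
\end{equation}
\end{Lem}

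\proofbegin
By Lemma \ref{spine_top} and \eqref{key_identity},
\[
 U_\lambda(\lambda\cE_f-\cG_f)(\rho)=\int_0^{|\rho|}\ee^{-\rho^{\leq y}(f)-\rho^{>y}(u_\lambda)}\rho^y(u_\lambda-f)\,\dd y+\ee^{-\rho(u_\lambda)}=\ee^{-\rho(f)} .
\]
For a constant $\theta>0$ we have $\phi(\theta)\geq-C_0\theta$, so $K_\lambda(1-\cE_\theta)\leq1-\cE_\theta+C_0\theta/\lambda$. Dividing by $\theta$ and letting $\theta\downarrow0$ gives the first estimate. For $\varepsilon<|\rho|$, more than $\varepsilon$ units of mass are erased with probability $\exp\{-\rho^{>|\rho|-\varepsilon}(u_\lambda)\}$, so the second estimate follows from Lemma \ref{Feynman_Kac}\,(iii). The third follows from the first two, since $\dist(\rho,\rho')=|\rho'|-|\rho|+2(|\rho|-\ell(\rho,\rho'))$.
\proofend

\section{Exploration process as a weak solution of an SDE}
\label{section_weak}

\begin{Def}\label{Def_stack_path}
A map $\RR_+\ni t\mapsto\rho_t\in M(S)$ is a stack path if $Y_t:=|\rho_t|$ is c\`adl\`ag without negative jumps, and
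\begin{equation}\label{LIFO}
 \ell(\rho_s,\rho_t)\geq\inf_{r\in[s,t]}Y_r\qquad\text{for all }0\leq s<t .
\end{equation}
\end{Def}

Condition \eqref{LIFO} is the last-in-first-out rule: the lowest $y$ units of mass do not change as long as the total mass stays at least $y$. It gives $\dist(\rho_s,\rho_t)\leq Y_s+Y_t-2\inf_{[s,t]}Y$. So a stack path is c\`adl\`ag with respect to $\dist$, it is continuous wherever $Y$ is, and $\rho_{t-}=\rho_t^{\leq Y_{t-}}$.

Fix a Borel map $\Gamma:S\times\RR_{++}\to M(S)$ such that $\Gamma(z,v)$ is carried by the height of $z$, and the image of Lebesgue measure under $\Gamma(z,\cdot)$, restricted to $M(S)^\circ$, is $\Pi(z,\cdot)$. To obtain one, split $M(E)^\circ$ according to the value of $|\nu|$ into countably many sets on each of which $\Pi$ is a bounded kernel. Assign to each set an interval of $v$ whose length exceeds the bound, and apply the randomization lemma for kernels (Kallenberg \cite[Lemma 3.22]{Kal}), sending the unused part of the interval to $0$.

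We consider the following SDE for a pair of processes $(\rho,Z)$, where $\sigma:=\inf\{t\in\RR_+:\rho_t=0\}$:
\begin{equation}\label{SDE}
 \begin{aligned}
 \rho_t(f)&=\rho_0(f)+\int_0^{t\land\sigma}\oA f(Z_s)\,\dd s+\int_0^{t\land\sigma}\sqrt{2c(Z_s)}\,f(Z_s)\,\dd B_s\\
 &\quad+\int_0^{t\land\sigma}\int_0^\infty\Gamma(Z_s,v)(f)\,\tN(\dd s,\dd v),\qquad t\in\RR_+,\quad f\in D.
 \end{aligned}
\end{equation}

\begin{Def}\label{Def_weak_solution}
Let $\pi\in M(S)$. By a weak solution of \eqref{SDE} with initial value $\pi$ we mean the following objects:
\begin{enumerate}
 \item[\textup{(D1)}] a probability space $(\Omega,\cF,\PP)$ with a complete right continuous filtration $(\cF_t)_{t\in\RR_+}$;
 \item[\textup{(D2)}] an $(\cF_t)$-Brownian motion $B$, and an $(\cF_t)$-Poisson random measure $N$ on $\RR_{++}^2$ with intensity $\dd s\,\dd v$ and compensated measure $\tN$;
 \item[\textup{(D3)}] a predictable $S$-valued process $Z$;
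 \item[\textup{(D4)}] an adapted $M(S)$-valued process $\rho$ with $\rho_0=\pi$, whose trajectories are stack paths, such that \eqref{SDE} holds almost surely for each $f\in D$.
\end{enumerate}
The process $\rho$ is called an exploration process.
\end{Def}

\begin{Rem}\label{Rem_jumps}
By Definition \ref{Def_admissible}\,(iii), the last integral in \eqref{SDE} is the sum of a square integrable martingale, coming from $|\Gamma|\leq1$, and a martingale of integrable variation on bounded intervals, coming from $|\Gamma|>1$. Applying \eqref{SDE} to the separating sequence $(f_i)_{i\in\NN}$, we see that almost surely each jump $\rho_t-\rho_{t-}$ has the form $\Gamma(Z_t,v)$. Hence each jump is carried by a single height. The spatial motion enters \eqref{SDE} only through $A$, and not through $B$ or $N$, which is the reason for working with weak solutions.
\proofend
\end{Rem}

\begin{Thm}\label{existence}
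If \eqref{finite_mass} and \eqref{infinite_variation} hold, then the SDE \eqref{SDE} has a weak solution for every initial value $\pi\in M(S)$.
\end{Thm}

\proofbegin
{\sl Step 1: definition on a dense set of times.}
By Lemma \ref{resolvent_equation}, $K_\lambda=\frac12K_{2\lambda}+\frac12K_{2\lambda}K_\lambda$, and hence $K_\lambda=\sum_{i\geq1}2^{-i}K_{2\lambda}^i$. So if we take a Markov chain with kernel $K_{2\lambda}$ and retain each non-initial term according to an independent fair coin, we get a Markov chain with kernel $K_\lambda$. By Kolmogorov's extension theorem, there exist Markov chains $(\chi^n_k)_{k\geq0}$, $n\geq0$, with kernels $K_{2^n}$ and initial value $\pi$, and independent fair coins $(\epsilon^n_k)_{k\geq1}$, $n\geq1$, with the following two properties. The chain $\chi^n$ is independent of $\epsilon^1,\ldots,\epsilon^n$, and $\chi^{n-1}$ is the subsequence of $\chi^n$ selected by $\epsilon^n$.

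Let $\cP_0\subset\cP_1\subset\cdots$ be Poisson processes on $\RR_{++}$ of rates $2^n$, each obtained from the previous one by adding an independent Poisson process. The indicators of the events that the $k$-th point of $\cP_n$ lies in $\cP_{n-1}$ are independent fair coins. After enlarging the probability space we may therefore assume that they are the $\epsilon^n_k$. Let $T^n_k$ be the $k$-th point of $\cP_n$, with $T_0^n:=0$. Then
\[
 \rho_{T^n_k}:=\chi^n_k
\]
defines $\rho$, and $Y:=|\rho|$, consistently on the dense set $\cD:=\{0\}\cup\bigcup_n\cP_n$. By Kolmogorov's inequality, \eqref{step_estimates} and the Borel--Cantelli lemma, almost surely for every $t$,
\begin{equation}\label{small_steps}
 \max_{k\leq2^nt}|T^n_k-2^{-n}k|\to0,\qquad\max_{k\leq2^nt}\bigl(|\chi^n_k|-\ell(\chi^n_k,\chi^n_{k+1})\bigr)\to0\qquad\text{as }n\to\infty .
\end{equation}

{\sl Step 2: extension to a stack path.}
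By \eqref{step_estimates}, the sequence $|\chi^n_k|+C_0(t-2^{-n}k)$, $k\leq2^nt$, is a non-negative supermartingale whose initial value does not depend on $n$. We apply the maximal and upcrossing inequalities, \eqref{small_steps} and Fatou's lemma. They show that, almost surely, on bounded subsets of $\cD$ the function $s\mapsto Y_s-C_0s$ is bounded and crosses each rational interval only finitely often. Thus $Y$ has finite one-sided limits along $\cD$ at every point.

We have $\ell(\rho,\rho'')\geq\ell(\rho,\rho')\land\ell(\rho',\rho'')$ for any three measures. So \eqref{small_steps} gives
\[
 \ell(\rho_s,\rho_t)\geq\inf_{\cD\cap[s,t]}Y\qquad\text{for all }s<t\text{ in }\cD .
\]
By completeness, $\rho$ has a right limit with respect to $\dist$ along $\cD$ at every point. At $T^n_k$ this limit equals $\chi^n_k$ almost surely. Indeed, for $m>n$ the index of $T^n_k$ in $\{0\}\cup\cP_m$ is independent of $\chi^m$. By the last estimate in \eqref{step_estimates}, the value of $\rho$ at the next point of $\cP_m$ therefore converges to $\chi^n_k$ in probability as $m\to\infty$.

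We extend $\rho$ to $\RR_+$ by right limits. Then $Y$ is c\`adl\`ag, and \eqref{LIFO} follows by approximating $s$ and $t$ from the right. Applying the second part of \eqref{small_steps} to the steps with $T^n_k<t\leq T^n_{k+1}$ gives $Y_t\geq Y_{t-}$. So $\rho$ is a stack path.

{\sl Step 3: martingales.}
Let $(\cF_t)$ be the usual augmentation of the natural filtration of $\rho$. We claim that for $F\in B(M(S))$ and $G:=U_1F$,
\begin{equation}\label{Dynkin}
 G(\rho_t)-\int_0^t(G-F)(\rho_s)\,\dd s,\qquad t\in\RR_+,\qquad\text{is a martingale.}
\end{equation}
This process is c\`adl\`ag, because $G$ is continuous with respect to $\dist$. By Lemma \ref{resolvent_equation}, $K_{2^n}G-G=2^{-n}K_{2^n}(G-F)$. Hence $G(\chi^n_k)-2^{-n}\sum_{i=1}^k(G-F)(\chi^n_i)$, $k\geq0$, is a martingale. By \eqref{small_steps}, $\dist(\chi^n_{\lceil2^nt\rceil},\rho_t)\to0$ at every continuity point $t$ of $Y$.

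Suppose first that $F$ is continuous. We test the martingale property with bounded continuous functions of finitely many earlier values, at times which are almost surely continuity points of $Y$, and pass to the limit by bounded convergence. Only countably many times are excluded, so right continuity gives \eqref{Dynkin}. The set of those $F$ for which \eqref{Dynkin} holds is closed under bounded pointwise convergence, and the claim follows.

For $F=\bone_{\{\rho\ne0\}}$ we have $G(0)=0$, so optional stopping gives $\EE\int_\sigma^\infty\ee^{-t}F(\rho_t)\,\dd t=0$. Thus $\rho_t=0$ for $t\geq\sigma$. Put $Z_t:=\tip(\rho_{t-})$, with $\rho_{0-}:=\pi$. This process is predictable. By \eqref{Dynkin} and Lemma \ref{one_step}, for each $f\in D^+$ the process
\begin{equation}\label{exp_martingale}
 \ee^{-\rho_t(f)}-\int_0^{t\land\sigma}\ee^{-\rho_s(f)}\Bigl(-\oA f(Z_s)+c(Z_s)f(Z_s)^2+\int\bigl(\ee^{-\nu(f)}-1+\nu(f)\bigr)\Pi(Z_s,\dd\nu)\Bigr)\dd s
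\end{equation}
is a martingale.

{\sl Step 4: the driving noises.}
Let $g_1,\ldots,g_n\in D^+$ and take $f=\sum_i\theta_ig_i$. Expression \eqref{exp_martingale} is analytic in $(\theta_1,\ldots,\theta_n)$ where all real parts are positive. On the closure of this region it is continuous, and locally bounded uniformly in $\omega$. So the martingale property extends from positive to purely imaginary $\theta_i$. The description of semimartingale characteristics by exponential martingales (Jacod and Shiryaev \cite[Theorem II.2.42]{JS}) now shows that $(\rho(g_1),\ldots,\rho(g_n))$ is a special semimartingale. Its predictable parts of finite variation are $\int_0^{t\land\sigma}\oA g_i(Z_s)\,\dd s$, and its continuous martingale parts $M^c(g_i)$ satisfy
\[
 \langle M^c(g_i),M^c(g_k)\rangle_t=2\int_0^{t\land\sigma}(cg_ig_k)(Z_s)\,\dd s .
\]
The compensator of its jump measure is the image of
\begin{equation}\label{compensator}
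 \bone_{\{s\leq\sigma\}}\,\dd s\,\Pi(Z_s,\dd\nu)
\end{equation}
under $\nu\mapsto(\nu(g_1),\ldots,\nu(g_n))$, restricted to non-zero vectors. The jumps of $\rho$ are non-negative measures, and $f_1=1$. So, using $g_i=f_i$ and all $n$, we conclude that the jump measure of $\rho$ on $\RR_{++}\times M(S)^\circ$ has the compensator \eqref{compensator}.

We finish as in Barczy, Li and Pap \cite[proof of Theorem 3.7 and Appendix A]{BLP}, by applying two representation theorems of Ikeda and Watanabe on successive extensions of the probability space. By \cite[Chapter II, Theorem 7.1$'$]{IW}, there is a Brownian motion $B$ with $M^c_t(1)=\int_0^{t\land\sigma}\sqrt{2c(Z_s)}\,\dd B_s$. For $f\in D^+$, the martingale $M^c(f)-\int f(Z)\,\dd M^c(1)$ has zero quadratic variation, so $M^c(f)$ is the Brownian integral in \eqref{SDE}. By \cite[Chapter II, Theorem 7.4]{IW}, there is a Poisson random measure $N$ as in (D2) such that the jump measure of $\rho$ is the image of $N$ under $(s,v)\mapsto(s,\bone_{\{s\leq\sigma\}}\Gamma(Z_s,v))$, restricted to $M(S)^\circ$. Thus the compensated sum of the jumps of $\rho(f)$ with $|\nu|>\varepsilon$ equals the last integral in \eqref{SDE} restricted to $|\Gamma|>\varepsilon$. Letting $\varepsilon\downarrow0$, we obtain \eqref{SDE} for $f\in D^+$, and then for $f\in D$ by subtracting a constant.
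\proofend

\section{Uniqueness in law}
\label{section_unique}

The next lemma does not use \eqref{infinite_variation}.

\begin{Lem}\label{identification}
Every weak solution of \eqref{SDE} satisfies
\begin{equation}\label{resolvent_formula}
 \EE\Bigl[\int_\tau^\infty\ee^{-\lambda(t-\tau)}F(\rho_t,Z_t)\bone_{\{t<\sigma\}}\,\dd t\Bigm|\cF_\tau\Bigr]=U^\circ_\lambda F(\rho_\tau)
\end{equation}
for all $\lambda\in\RR_{++}$, $F\in B(M(S)\times S)$ and finite stopping times $\tau$.
\end{Lem}

\proofbegin
By the monotone class theorem we may take $F(\rho,z)=\ee^{-\rho(f)}k(z)$ with $f\in D^+$ and $k\in B(S)$. Let $u:=u_\lambda$, let $w$ be as in Lemma \ref{Feynman_Kac}\,(ii), and put $\Bf:=(f,u,w)$. Then
\begin{equation}\label{Phi}
 \Phi(\rho):=U^\circ_\lambda F(\rho)=\int_0^{|\rho|}\ee^{-\rho^{\leq y}(f)-\rho^{>y}(u)}\rho^y(w)\,\dd y .
\end{equation}
The function $\Phi$ is bounded and continuous with respect to $\dist$, and $\Phi(0)=0$. It is enough to prove that
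\begin{equation}\label{Phi_martingale}
 \Phi(\rho_t)-\int_0^{t\land\sigma}\bigl(\lambda\Phi(\rho_s)-F(\rho_s,Z_s)\bigr)\,\dd s,\qquad t\in\RR_+,\qquad\text{is a local martingale.}
\end{equation}
Indeed, then $\ee^{-\lambda t}\Phi(\rho_t)+\int_0^{t\land\sigma}\ee^{-\lambda s}F(\rho_s,Z_s)\,\dd s$ is a bounded martingale, and optional stopping gives \eqref{resolvent_formula}.

For $\bx=(x_1,x_2,x_3)\in\RR^3$, let
\begin{equation}\label{Psi}
 \Psi(\rho,\bx):=\ee^{-x_2}\Phi(\rho)+\ee^{-\rho(f)}\,x_3\int_0^1\ee^{-rx_1-(1-r)x_2}\,\dd r .
\end{equation}
Fix $t>0$, put $t_i:=it/n$, and let $\osc_i$ denote the oscillation on $[t_i,t_{i+1}]$. We first show that the errors
\[
 \Delta_i:=\Phi(\rho_{t_{i+1}})-\Psi\bigl(\rho_{t_i},\rho_{t_{i+1}}(\Bf)-\rho_{t_i}(\Bf)\bigr),\qquad i=0,\ldots,n-1,
\]
satisfy
\begin{equation}\label{errors}
 \sum_i|\Delta_i|\to0\qquad\text{in probability as }n\to\infty .
\end{equation}
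It suffices to work on the event $\{\sup_{[0,t]}Y\leq y^*\}$ for a fixed $y^*$. There, by Remark \ref{Rem_jumps} and Lemma \ref{loop},
\begin{equation}\label{error_bound}
 |\Delta_i|\leq C\osc_i(Y)\,\osc_i(\rho(\Bf)-\ba Y)\qquad\text{whenever }\ba\in\RR^3,\ |\ba|\leq\sup_S|\Bf| .
\end{equation}
Let $\varepsilon\in(0,1)$, and call a jump of $Y$ large if it exceeds $\varepsilon$. There are finitely many large jumps in $(0,t]$. If one occurs at time $r$, choose $\ba:=(\rho_r-\rho_{r-})(\Bf)/(Y_r-Y_{r-})$. Then $\rho(\Bf)-\ba Y$ is continuous at $r$, so the error of the interval $(t_i,t_{i+1}]$ containing $r$ tends to $0$.

Let $\sum'$ denote the sum over the intervals without large jumps. For these we choose the $\cF_{t_i}$-measurable vectors $\ba_i:=\frac nt\int_{t_{i-1}}^{t_i}\Bf(Z_s)\,\dd s$, with $\ba_0:=\bzero$. By \eqref{SDE}, on such an interval the process $\rho(\Bf)-\ba_iY$ has the increments of a drift with density bounded by a constant $C_\varepsilon$, plus those of the martingale
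\[
 \int\bone_{\{s\leq\sigma\}}\sqrt{2c(Z_s)}\,(\Bf(Z_s)-\ba_i)\,\dd B_s+\iint\bone_{\{s\leq\sigma,\ |\Gamma(Z_s,v)|\leq\varepsilon\}}\,\Gamma(Z_s,v)(\Bf-\ba_i)\,\tN(\dd s,\dd v).
\]
By Doob's inequality,
\begin{align*}
 \EE\sum\nolimits'\osc_i(\rho(\Bf)-\ba_iY)^2&\leq\frac{C_\varepsilon}{n}+C\sum_i\EE\int_{t_i}^{t_{i+1}}|\Bf(Z_s)-\ba_i|^2\,\dd s\\
 &\quad+C\EE\int_0^t\int_{\{|\nu|\leq\varepsilon\}}|\nu|^2\,\Pi(Z_s,\dd\nu)\,\dd s ,
\end{align*}
and similarly $\EE\sum'\osc_i(Y)^2\leq C_\varepsilon/n+C$, where $C$ depends neither on $n$ nor on $\varepsilon$. The second term on the right tends to $0$ as $n\to\infty$, by Lebesgue's differentiation theorem. The third tends to $0$ as $\varepsilon\downarrow0$, by dominated convergence. Now \eqref{errors} follows from \eqref{error_bound} and the Cauchy--Schwarz inequality.

Since $\Psi(\rho,\bzero)=\Phi(\rho)$, we have shown that $\Phi(\rho_t)-\Phi(\rho_0)$ is the limit in probability of
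\[
 \sum_i\bigl[\Psi\bigl(\rho_{t_i},\rho_{t_{i+1}}(\Bf)-\rho_{t_i}(\Bf)\bigr)-\Psi(\rho_{t_i},\bzero)\bigr].
\]
Apply It\^o's formula to the smooth function $\Psi(\rho_{t_i},\cdot)$ on each interval. This writes the sum as integrals over $(0,t\land\sigma]$ with respect to $\dd s$, $\dd B$ and $\tN$. For $s\in(t_i,t_{i+1}]$, the integrands are computed at the point $\bx=\rho_{s-}(\Bf)-\rho_{t_i}(\Bf)$. As $n\to\infty$, this point tends to $\bzero$, and $\dist(\rho_{t_i},\rho_{s-})\to0$, so the integrands converge. While $Y$ stays below $y^*$, the first two derivatives of $\Psi(\rho_{t_i},\cdot)$ at $\bx$ are bounded. Since $\nu(f),\nu(u)\geq0$, the increment $\Psi(\rho_{t_i},\bx+\nu(\Bf))-\Psi(\rho_{t_i},\bx)$ is then bounded by $C|\nu|$, and it differs from its linear part by at most $C(|\nu|\land|\nu|^2)$. So the dominated convergence theorem for stochastic integrals applies.

The limits of the integrals with respect to $\dd B$ and $\tN$ are local martingales, whose integrands do not depend on $t$. The limit of the $\dd s$-integrand is the value at $(\rho_{s-},Z_s)$ of
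\begin{align*}
 &\Phi(\rho)\Bigl(-\oA u+cu^2+\int\bigl(\ee^{-\nu(u)}-1+\nu(u)\bigr)\Pi(\cdot,\dd\nu)\Bigr)\\
 &\qquad+\ee^{-\rho(f)}\Bigl(\oA w-c(f+u)w+\int\nu(w)(j(\nu)-1)\,\Pi(\cdot,\dd\nu)\Bigr)\\
 &=\Phi(\rho)(\phi(u)-Au)+\ee^{-\rho(f)}(Aw-J_{f,u}w)=\lambda\Phi(\rho)-\ee^{-\rho(f)}k .
\end{align*}
This proves \eqref{Phi_martingale}.
\proofend

\begin{Thm}\label{main}
Let $(E,\xi,b,c,\eta,\Pi)$ be a set of admissible parameters satisfying \eqref{finite_mass}. The following are equivalent:
\begin{enumerate}
 \item[\textup{(a)}] the infinite variation condition \eqref{infinite_variation} holds;
 \item[\textup{(b)}] the SDE \eqref{SDE} has a weak solution for every initial value in $M(S)$;
 \item[\textup{(c)}] the SDE \eqref{SDE} has a weak solution for every initial value $\delta_{(0,x)}$, $x\in E$.
\end{enumerate}
In this case the law $\PP_\pi$ of the exploration process $\rho$ is determined by its initial value $\pi$, the process $\rho$ is strong Markov with resolvent $(U_\lambda)_{\lambda>0}$, and, almost surely, $Z_t=\tip(\rho_t)$ for almost every $t<\sigma$.
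\end{Thm}

\proofbegin
By Theorem \ref{existence}, (a) implies (b), and (b) clearly implies (c). Suppose that \eqref{infinite_variation} fails for some $x$ and $t$. Then, with positive $\bS_{(0,x)}$-probability, the clock does not ring before time $t$ and $L_t=R_t=0$. Consequently, the function $F(\rho,(h,x')):=\bone_{\{H(\rho)=0,\ h>0\}}$ satisfies $U_1^\circ F(\delta_{(0,x)})>0$.

Suppose also that a weak solution with initial value $\delta_{(0,x)}$ exists. For $n\in\NN$, the function $g_n(h,x'):=h\ee^{-nh}$ belongs to $D^+$, with
\[
 \oA g_n(h,x')=\bigl(1-nh+(\gamma1-b)(x')h\bigr)\ee^{-nh}.
\]
The semimartingale $\rho(g_n)$ is non-negative, so by the Meyer--Tanaka formula the process $\int\bone_{\{\rho_{s-}(g_n)=0\}}\,\dd\rho_s(g_n)$ is non-decreasing. Then so is its predictable part of finite variation. This means that, almost surely, for almost every $s<\sigma$ with $H(\rho_s)=0$, we have $\oA g_n(Z_s)\geq0$ for all $n$. So $Z_s$ has height $0$ at these times, and the left hand side of \eqref{resolvent_formula} vanishes for our $F$ and $\tau=0$. This contradiction shows that (c) implies (a).

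Now assume (a), and consider any weak solution. Applying \eqref{resolvent_formula} to $F-F(0)$, we get
\[
 \EE\Bigl[\int_0^\infty\lambda\ee^{-\lambda s}F(\rho_{\tau+s})\,\dd s\Bigm|\cF_\tau\Bigr]=K_\lambda F(\rho_\tau),\qquad F\in B(M(S)).
\]
By iteration, $K_n^iF(\rho_\tau)$ is the conditional expectation of the average of $s\mapsto F(\rho_{\tau+s})$ under the gamma distribution with mean $i/n$ and variance $i/n^2$. For $i=\lceil nt+n^{2/3}\rceil$ and every $\delta>0$, the mass which this distribution gives to $(t,t+\delta)$ tends to $1$. Hence, for bounded continuous $F$, right continuity yields
\[
 \EE[F(\rho_{\tau+t})\,|\,\cF_\tau]=\lim_{n\to\infty}K_n^{\lceil nt+n^{2/3}\rceil}F(\rho_\tau)\qquad\text{almost surely.}
\]
The right hand side is a Borel function of $\rho_\tau$ which does not depend on the solution. This gives the strong Markov property and, by induction, uniqueness of the finite dimensional distributions. The last claim follows from \eqref{resolvent_formula} with $F(\rho,z):=\bone_{\{z\ne\tip(\rho)\}}$, since $U_\lambda^\circ F=0$ by Lemma \ref{spine_top}.
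\proofend

\section{Superprocess as the occupation measure of a snake}
\label{section_snake}

In this section we assume \eqref{finite_mass} and \eqref{infinite_variation}. For a weak solution of \eqref{SDE}, define the {\sl height process}, the {\sl snake} and its tip by
\[
 H_t:=H(\rho_t),\qquad W_t(a):=W(\rho_t,a),\qquad\hW_t:=W(\rho_t,H_t).
\]
By \eqref{resolvent_formula} and Lemma \ref{spine_top}, almost surely, $\hW_t$ is defined and $Z_t=(H_t,\hW_t)$ for almost every $t<\sigma$.

\begin{Lem}\label{passage}
Let $\pi\in M(S)$, $y\in[0,|\pi|]$ and $T_y:=\inf\{t\in\RR_+:Y_t\leq y\}$. Then $\PP_\pi(\sigma<\infty)=1$, and
\[
 \EE_\pi\Bigl[\exp\Bigl\{-\int_0^{T_y}g(H_t,\hW_t)\,\dd t\Bigr\}\Bigr]=\ee^{-\pi^{>y}(\cV g)},\qquad g\in B(S)^+ .
\]
\end{Lem}

\proofbegin
Since $\phi(\cV g)-A\cV g=g$, It\^o's formula shows that
\[
 \exp\Bigl\{-\rho_t(\cV g)-\int_0^{t\land\sigma}g(Z_s)\,\dd s\Bigr\},\qquad t\in\RR_+,
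\]
is a bounded martingale. Taking $g=\lambda$ and letting $t\to\infty$, we get $\EE_\pi[\ee^{-\lambda\sigma}\bone_{\{\sigma<\infty\}}]=\ee^{-\pi(u_\lambda)}$, which tends to $1$ as $\lambda\downarrow0$. Hence $T_y\leq\sigma<\infty$. As $\rho$ is a stack path, $\rho_{T_y}=\pi^{\leq y}$, and the formula follows by optional stopping.
\proofend

\begin{Thm}\label{Ray_Knight}
Let $\mu\in M(E)$ and $\rho_0=\delta_0\otimes\mu$. Then the random measure $\int_0^\sigma\delta_{(H_t,\hW_t)}\,\dd t$ on $S$ has the same law as $\dd a\,X_a(\dd x)$ under $\bQ_\mu$. For each $a\in\RR_+$, the weak limit
\[
 \cX_a:=\lim_{n\to\infty}n\int_0^\sigma\bone_{\{a<H_t\leq a+1/n\}}\,\delta_{\hW_t}\,\dd t
\]
exists almost surely, and $(\cX_a)_{a\in\RR_+}$ has the finite dimensional distributions of the $(\xi,\phi)$-superprocess started from $\mu$.
\end{Thm}

\proofbegin
By Lemma \ref{passage} with $y=0$ and by \eqref{Laplace_occupation}, the two random measures have the same Laplace functional. The rest follows, because $n\int_a^{a+1/n}X_t\,\dd t\to X_a$ by right continuity.
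\proofend

The next theorem says that $W_t$ is the ancestral path of the individual visited at time $t$, and that the genealogy is coded by $H$ in the usual way.

\begin{Thm}\label{snake}
Let $\mu\in M(E)$ and $\rho_0=\delta_0\otimes\mu$. Almost surely, the following hold for all $0\leq s<t$.
\begin{enumerate}
 \item[\textup{(i)}] The path $W_t$ is defined on $(0,H_t)$, and it is left continuous with right limits there.
 \item[\textup{(ii)}] We have $W_s(a)=W_t(a)$ whenever $0<a<\inf_{[s,t]}H$.
 \item[\textup{(iii)}] On $[s,t]$, the process $H$ takes every value between $H_s$ and $H_t$.
\end{enumerate}
\end{Thm}

\proofbegin
Call $\pi\in M(S)$ regular if $H(\pi)<\infty$ and $W(\pi,\cdot)$ is defined and left continuous with right limits on $(0,H(\pi)]$. Initial parts of regular measures are regular. By Lemma \ref{spine_top}, the measure $U_1(\rho_0,\cdot)$ is carried by regular measures, and, by Lusin's theorem, even by a $\sigma$-compact set of them. So, almost surely, $\rho_r$ is regular for almost every $r$. Given any $t$ and $y<Y_t$, we have $\rho_t^{\leq y}=\rho_r^{\leq y}$ for all $r>t$ close to $t$, by \eqref{LIFO}. Hence $\rho_t^{\leq y}$ is regular. Letting $y\uparrow Y_t$, we get (i).

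In particular, $\rho_t$ charges every open interval of heights in $(0,H_t)$. So $h_t(y):=H(\rho_t^{\leq y})$ is a continuous non-decreasing map of $[0,Y_t]$ onto $[0,H_t]$. Let $m:=\inf_{[s,t]}Y$ and $a_0:=h_s(m)=h_t(m)$. The measure $\rho_s^{\leq m}$ is an initial part of each $\rho_r$, $r\in[s,t]$. Therefore $H\geq a_0$ on $[s,t]$, and $W_s=W_t$ on $(0,a_0)$. Both (ii) and (iii) follow once we show that $H$ takes every value $a\in(a_0,H_s\vee H_t)$ on $[s,t]$.

If $a<H_s$, then $a=h_s(y)$ for some $y\in(m,Y_s)$, and Lemma \ref{visits}\,(i) gives an $r\in[s,t]$ with $H_r=a$. If $a<H_t$, then $a=h_t(y)$ for some $y\in(m,Y_t)$. Lemma \ref{visits}\,(ii) gives an $r\in(s,t]$ with $Y_{r-}\leq y\leq Y_r$ and $h_r(y)=a$. By Remark \ref{Rem_jumps} and continuity, $h_r$ is constant on $[Y_{r-},Y_r]$. So $H_r=a$ in this case too.
\proofend

Put $\ov_t(x):=-\log\bQ_{\delta_x}(X_t=0)\in[0,\infty]$ for $t>0$. This function decreases in $t$, and $\bQ_\mu(X_t=0)=\ee^{-\mu(\ov_t)}$.

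\begin{Thm}\label{continuity}
The following are equivalent:
\begin{enumerate}
 \item[\textup{(a)}] for every $\mu\in M(E)$, the process $H$ is $\PP_{\delta_0\otimes\mu}$-almost surely finite and continuous;
 \item[\textup{(b)}] $\bQ_\mu(X_t=0)>0$ for all $\mu\in M(E)$ and $t\in\RR_{++}$;
 \item[\textup{(c)}] $\|\ov_t\|<\infty$ for all $t\in\RR_{++}$.
\end{enumerate}
\end{Thm}

\proofbegin
A non-negative Borel function is bounded if and only if it is integrable with respect to all finite measures. So (b) and (c) are equivalent.

Let $H(\pi)<a$. We apply Lemma \ref{passage} to $g(h,x)=n\bone_{\{h>a\}}$ and let $n\to\infty$. By \eqref{Laplace_occupation} and the right continuity of $X$, we have $\cV g(h,x)\uparrow\ov_{a-h}(x)$ for $h<a$. The set $\{t:H_t>a\}$ is open from the right, because $\rho$ is right continuous in total variation. Hence
\begin{equation}\label{max_height}
 \PP_\pi(H_t\leq a\text{ for all }t<T_y)=\exp\Bigl\{-\int_S\ov_{a-h}(x)\,\pi^{>y}(\dd h,\dd x)\Bigr\}.
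\end{equation}

Suppose that (b) fails, so that $\mu(\ov_a)=\infty$ for some $\mu$ and $a>0$. For $\pi=\delta_0\otimes\mu$ and $y=(1-\varepsilon)|\mu|$, the probability \eqref{max_height} is $0$, while $\EE_\pi[\ee^{-T_y}]=\ee^{-\varepsilon\pi(u_1)}\to1$ as $\varepsilon\downarrow0$. Thus $\limsup_{t\downarrow0}H_t\geq a>0=H_0$ almost surely, and (a) fails.

Now assume (c). By the Markov property at the times $t\in[n,n+1]$ and Jensen's inequality,
\[
 \bQ_\mu(X_{n+2}=0)\geq\int_n^{n+1}\bQ_\mu\bigl[\ee^{-\|\ov_1\||X_t|}\bigr]\,\dd t\geq\bQ_\mu\Bigl[\exp\Bigl\{-\|\ov_1\|\int_n^{n+1}|X_t|\,\dd t\Bigr\}\Bigr],
\]
which tends to $1$ by \eqref{finite_mass}. So, by \eqref{max_height} with $y=0$, the process $H$ is $\PP_{\delta_0\otimes\mu}$-almost surely bounded.

Fix $0<a<a'$ and put $p:=\frac12\exp\{-\|\ov_{a'-a}\|\}$. We claim that there is a $\delta>0$ such that
\begin{equation}\label{waiting}
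 \PP_\pi(H_t\leq a'\text{ for all }t<\delta)\geq p\qquad\text{whenever }H(\pi)\leq a .
\end{equation}
Take $y:=(|\pi|-1)^+$. By \eqref{max_height}, with probability at least $2p$ we have $H\leq a'$ on $[0,T_y)$. If $|\pi|\leq1$, then $T_y=\sigma$, and \eqref{waiting} holds for every $\delta$. Otherwise, by Lemmas \ref{passage} and \ref{Feynman_Kac}\,(iii),
\[
 \PP_\pi(T_y\leq\delta)\leq\ee\,\EE_\pi[\ee^{-T_y/\delta}]\leq\exp\{1-\varepsilon_0\delta^{-1/2}\},\qquad\delta\leq1,
\]
which is less than $p$ for small $\delta$. This proves \eqref{waiting}.

Let $\tau_0:=0$, $\tau_k':=\inf\{t\geq\tau_k:H_t>a'\}$ and $\tau_{k+1}:=\inf\{t\geq\tau_k':H_t\leq a\}$. Right continuity in total variation gives $H_{\tau_k}\leq a$ on $\{\tau_k<\infty\}$. By the strong Markov property and \eqref{waiting}, on this event we have $\tau_{k+1}\geq\tau_k+\delta$ with conditional probability at least $p$. So $\tau_k\to\infty$ almost surely. Thus every bounded time interval splits into finitely many intervals, on each of which either $H\leq a'$ or $H>a$ throughout. Using all rational $a<a'$, we conclude that $H$ has one-sided limits everywhere. A function with one-sided limits and the intermediate value property of Theorem \ref{snake}\,(iii) is continuous.
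\proofend

\section{Special cases}
\label{section_special}

We first compare our results with the classical ones. Let $\phi(f)(x)=\psi(f(x))$, where $\psi$ is a critical or subcritical branching mechanism of infinite variation. Then \eqref{finite_mass} and \eqref{infinite_variation} hold, and $u_\lambda=\psi^{-1}(\lambda)$. For $f=1$, equation \eqref{SDE} says that $Y$ is the spectrally positive L\'evy process with Laplace exponent $\psi$, stopped at $0$. On functions of the height marginal $\overline\rho$, formula \eqref{U_circ} reduces to the resolvent formula of Abraham and Delmas \cite{AD}, taken up to the time $\sigma$. So $\overline\rho$ is the exploration process of Le Gall and Le Jan, stopped when it becomes empty. Theorem \ref{Ray_Knight} becomes \cite[Theorem 4.2.1]{DLG}, and Theorem \ref{continuity} becomes the criterion $\int^\infty\psi(\theta)^{-1}\,\dd\theta<\infty$ of \cite[Theorem 1.4.3]{DLG}.

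Next we give a simple way of checking our conditions. Suppose that
\begin{equation}\label{lower_bound}
 \phi(\theta)(x)\geq\psi(\theta)\qquad\text{for all }x\in E\text{ and all constants }\theta\in\RR_+,
\end{equation}
where $\psi$ is any locally Lipschitz function with $\psi(0)=0$ and $\psi>0$ on $\RR_{++}$. The equivalence \eqref{perturbation} did not use \eqref{finite_mass}, and its proof also works on a bounded interval of heights. Together with \eqref{J_difference} and the positivity of $P_t^J$, it shows that solutions of the equations in Theorem \ref{super_exists} lie below bounded non-negative supersolutions. For $g=\psi(\theta)$ this gives $v^T\leq\theta$. Hence the probability in \eqref{finite_mass} is at least $\ee^{-\theta|\mu|}$ for every $\theta>0$, and \eqref{finite_mass} holds. It also gives $V_t\theta\leq\theta_t$, where $\theta_t'=-\psi(\theta_t)$ and $\theta_0=\theta$. So $\int^\infty\psi(\theta)^{-1}\,\dd\theta<\infty$ implies condition (c) of Theorem \ref{continuity}.

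As an example, consider stable branching of variable index,
\[
 \phi(f)(x)=f(x)^{\alpha(x)},
\]
with a Borel function $\alpha:E\to(1,2]$ and an arbitrary motion $\xi$. Here $c=\bone_{\{\alpha=2\}}$. Where $\alpha<2$, the measure $\Pi(x,\cdot)$ is the image under $r\mapsto r\delta_x$ of a stable L\'evy measure, against which the integral of $r\land r^2$ is bounded uniformly in $\alpha$. We have $\iota\equiv\infty$, and \eqref{lower_bound} holds with $\psi(\theta)=\theta^2\land\theta^{\alpha_0}$, where $\alpha_0:=\inf\alpha$. So the snake exists for every such $\alpha$, and its height process is continuous if $\alpha_0>1$. If $\alpha_0=1$ and $\xi$ does not move, then
\[
 \ov_t(x)=\bigl((\alpha(x)-1)t\bigr)^{-1/(\alpha(x)-1)}
\]
is unbounded. In this case $H$ is discontinuous for some initial measure, although Grey's condition holds at every single point.

For $\phi(f)=bf+cf^2$ with bounded Borel functions $b$ and $c>0$, condition \eqref{infinite_variation} is automatic. So, under \eqref{finite_mass}, our results apply to the superprocesses of Delmas and H\'enard \cite{DH}, without their assumptions that $c$ is bounded away from $0$ and that the coefficients are smooth.

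For $E=\{1,\ldots,d\}$ and a motion $\xi$ which does not move, $X$ is a multi-type continuous state branching process, with diffusion coefficients $c_i=c(i)$ and jump measures $\mu_i=\Pi(i,\cdot)$ on $\RR_+^d\setminus\{\bzero\}$, see Barczy, Li and Pap \cite[Lemma 2.11]{BLP}. Condition \eqref{infinite_variation} says that, for each $i$, either $c_i>0$ or $\int z_i\,\mu_i(\dd z)=\infty$. Under this condition and \eqref{finite_mass}, Theorem \ref{Ray_Knight} represents the $i$-th coordinate of $X_a$ as the local time which a single height process accumulates at level $a$ while $\hW=i$.

Finally, consider an arbitrary, possibly supercritical, superprocess satisfying \eqref{infinite_variation}, and fix $T>0$. Replace $\xi$ by its space-time process on $\RR_+\times E$, and $b(x)$ by $b(x)+(1+\|\gamma1-b\|)\bone_{\{t>T\}}$. The mean total mass of the new superprocess decays exponentially, so \eqref{finite_mass} holds for it. Started from $\delta_0\otimes\mu$, its projection on $E$ has the law of $X$ under $\bQ_\mu$ on $[0,T]$. Hence Theorems \ref{Ray_Knight} and \ref{snake} represent $(X_a)_{a\in[0,T]}$ by a snake under \eqref{infinite_variation} alone.

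\appendix

\vspace*{5mm}

\noindent{\bf\Large Appendix}

\section{Some facts on stacks}
\label{section_appendix}

\begin{Lem}\label{complete}
The function $\dist$ is a complete metric on $M(S)$, and it dominates the total variation distance.
\end{Lem}

\proofbegin
The domination follows by subtracting the largest common initial part from both measures. The triangle inequality follows from $\ell(\rho,\rho'')\geq\ell(\rho,\rho')\land\ell(\rho',\rho'')$. Let $(\rho_n)_{n\in\NN}$ be a Cauchy sequence. Then $|\rho_n|$ converges to some $m$, and for each $y<m$ the measure $\rho_n^{\leq y}$ is eventually equal to a measure $\pi_y$ of finite height. As $y\uparrow m$, these increase to a measure $\rho$ of mass $m$, where $\rho:=0$ if $m=0$.

A measure $\pi$ with $a:=H(\pi)<\infty$ is an initial part of $\rho'$ exactly when the two agree at heights $<a$ and, at height $a$, the measure $\pi$ is a multiple of $\rho'$ with a factor in $[0,1]$. This property is preserved under increasing limits of $\rho'$. So $\rho^{\leq y}=\pi_y$ for all $y<m$, and $\dist(\rho_n,\rho)\to0$.
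\proofend

\begin{Lem}\label{visits}
Let $\rho$ be a stack path, $s<t$, and $m:=\inf_{[s,t]}Y$.
\begin{enumerate}
 \item[\textup{(i)}] For $y\in(m,Y_s)$, there is an $r\in[s,t]$ with $\rho_s^{\leq y}=\rho_r$.
 \item[\textup{(ii)}] For $y\in(m,Y_t)$, there is an $r\in(s,t]$ with $Y_{r-}\leq y\leq Y_r$ and $\rho_t^{\leq y}=\rho_r^{\leq y}$. If $\rho_r-\rho_{r-}$ is carried by a single height, then $\rho_t^{\leq y}$ is a convex combination of $\rho_{r-}$ and $\rho_r$.
\end{enumerate}
\end{Lem}

\proofbegin
In (i), take $r:=\inf\{r'\geq s:Y_{r'}\leq y\}$. Then $Y_r=y$, as there are no negative jumps, and we apply \eqref{LIFO} on $[s,r]$. In (ii), take $r:=\sup\{r'\in[s,t]:Y_{r'}<y\}$. By right continuity, $r>s$ and $Y_{r-}\leq y\leq\inf_{[r,t]}Y$, and we apply \eqref{LIFO} on $[r,t]$. If $\rho_r-\rho_{r-}=\int_{Y_{r-}}^{Y_r}\rho_r^v\,\dd v$ is carried by a single height, then $\rho_r^v$ does not depend on $v\in(Y_{r-},Y_r)$, which gives the last claim.
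\proofend

\begin{Lem}\label{loop}
Let $\Bf=(f,u,w)$ consist of bounded Borel functions on $S$. Define $\Phi$ by the integral in \eqref{Phi}, and $\Psi$ by \eqref{Psi}. For every $y^*\in\RR_+$ there is a constant $C$ with the following property. If $\rho$ is a stack path each of whose jumps is carried by a single height, $Y\leq y^*$ on $[s,t]$, and $|\ba|\leq\sup_S|\Bf|$, then
\[
 \bigl|\Phi(\rho_t)-\Psi\bigl(\rho_s,\rho_t(\Bf)-\rho_s(\Bf)\bigr)\bigr|\leq C\osc_{[s,t]}(Y)\,\osc_{[s,t]}(\rho(\Bf)-\ba Y).
\]
\end{Lem}

\proofbegin
Let $m:=\inf_{[s,t]}Y$, so that $\rho_s^{\leq m}=\rho_t^{\leq m}$. Let $\pi$ run through the following closed curve in $M(S)$. It passes through $\rho_s^{\leq y}$ as $y$ decreases from $Y_s$ to $m$, then through $\rho_t^{\leq y}$ as $y$ increases from $m$ to $Y_t$, and it returns to $\rho_s$ along the line segment. Its length in total variation is at most $4\osc_{[s,t]}(Y)$. Put $\alpha:=\pi(f-u)$ and $\beta:=\pi(w)$. Along $y\mapsto\rho_t^{\leq y}$, $y\in[0,Y_t]$, the integral of $\ee^{-\alpha}\,\dd\beta$ equals $\ee^{\rho_t(u)}\Phi(\rho_t)$, and likewise for $\rho_s$. Computing also the integral along the segment, we find
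\[
 \Phi(\rho_t)-\Psi\bigl(\rho_s,\rho_t(\Bf)-\rho_s(\Bf)\bigr)=\ee^{-\rho_t(u)}\oint\ee^{-\alpha}\,\dd\beta .
\]
Write $\ba=(a_1,a_2,a_3)$ and
\[
 \widetilde\alpha:=\rho_s(f-u)+(a_1-a_2)(|\pi|-Y_s),\qquad\widetilde\beta:=\rho_s(w)+a_3(|\pi|-Y_s).
\]
By Lemma \ref{visits}, the curve lies in the closure, in total variation, of the convex hull of $\{\rho_r:r\in[s,t]\}$. Therefore $|\alpha-\widetilde\alpha|$ and $|\beta-\widetilde\beta|$ are at most $2\osc_{[s,t]}(\rho(\Bf)-\ba Y)$ along it. Both $\widetilde\alpha$ and $\widetilde\beta$ are functions of $|\pi|$, so $\oint\ee^{-\widetilde\alpha}\,\dd\widetilde\beta=0$. An integration by parts now gives
\[
 \oint\ee^{-\alpha}\,\dd\beta=\oint(\beta-\widetilde\beta)\,\ee^{-\alpha}\,\dd\alpha+\oint\bigl(\ee^{-\alpha}-\ee^{-\widetilde\alpha}\bigr)\,\dd\widetilde\beta .
\]
The quantities $\alpha$, $\widetilde\alpha$ and $\rho_t(u)$ are bounded in terms of $y^*$ and $\Bf$, and the total variations of $\alpha$ and $\widetilde\beta$ are at most $C\osc_{[s,t]}(Y)$. The estimate follows.
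\proofend

\end{document}
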